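\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Crosscap numbers of tunnel number one knots in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez described the $(1,1)$ knots of crosscap number two. We determine the crosscap number of every tunnel number one knot. We show that a given tunnel can be arranged to meet some nonorientable spanning surface of least first Betti number at most once, and deduce an exact formula in terms of band moves on systems of at most two circles in the genus two Heegaard surface. The formula can be evaluated in time polynomial in the size of the Heegaard diagram, and it characterizes the tunnel number one knots of crosscap number two.
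\end{abstract}

\maketitle

\section{Introduction}\label{intro}

M. Scharlemann proved in \cite{Sch} the conjecture of H. Goda and M. Teragaito \cite{GT} that a hyperbolic knot of genus one and tunnel number one is a 2-bridge knot. E. Ram\'{\i}rez-Losada and L. G. Valdez-S\'anchez took up the nonorientable version of this problem in \cite{RV1}, where they described the crosscap number two knots having a $(1,1)$ decomposition. In \cite{RV2} they found infinitely many tunnel number one knots of crosscap number two with no such decomposition, so the $(1,1)$ theory does not settle the problem.

Here we determine the crosscap number of all tunnel number one knots. A \emph{spanning surface} for a knot $K$ is a compact connected surface in $S^3$ with boundary $K$, and the \emph{crosscap number} $\gamma(K)$ is the least first Betti number $\beta_1$ of a nonorientable one \cite{Cl}. Formulas or specialized procedures exist for torus knots \cite{Te}, 2-bridge knots \cite{HiT}, pretzel knots \cite{IM} and alternating knots \cite{AK}. For an arbitrary knot, $\gamma(K)$ can be found by enumerating fundamental normal surfaces \cite{BO,JRST}. Our model is instead the theorem of G. Bredon and J. Wood \cite{BW} on one-sided surfaces in lens spaces, whose least genus is found by following a single circle through band moves on the Heegaard torus. In genus two a surface could meet the level surfaces in arbitrarily many circles. We show that two circles suffice.

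Throughout the paper $K$ is a nontrivial knot with a fixed unknotting tunnel. Let $W$ be a regular neighborhood of the union of $K$ and the tunnel, $H$ the complementary handlebody, and $\Sigma$ their common boundary. We write $\tau$ both for the cocore disk of the tunnel and for its boundary, so $K$ is a core of the solid torus obtained by cutting $W$ along $\tau$. A \emph{splitting sphere}, that is, a sphere meeting $\Sigma$ in one essential circle, singles out two meridians $\lambda,\rho\subset\Sigma\setminus\tau$ of this solid torus (Lemma~\ref{waves}). They are the meridians $\mu^{\pm}$ of \cite{ST}, called the principal pair in \cite{CM}.

A \emph{standard longitude} is a circle in $\Sigma\setminus\tau$ that meets each of $\lambda,\rho$ in one point. Given one such circle $k_{00}$, the others are the circles $k_{ij}$ obtained from it by $i$ Dehn twists along $\lambda$ and $j$ along $\rho$. Each standard longitude $k$ cobounds with $K$ an annulus $A_k\subset W\setminus\tau$.

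\begin{thm}\label{thm1}
There are a standard longitude $k$ and a nonorientable spanning surface $F$ with $\beta_1(F)=\gamma(K)$ such that $F\cap W$ is either $A_k$ or $A_k\cup\tau$. In particular, the tunnel can be slid and isotoped so that its interior meets $F$ in at most one point.
\end{thm}

For orientable surfaces, M. Scharlemann and A. Thompson \cite{ST} placed the tunnel on a minimal genus Seifert surface when their invariant differs from $1$. S. Taylor \cite{Ta} proved by sutured manifold theory that the tunnel is always disjoint from some minimal genus Seifert surface. That theory does not apply to one-sided surfaces.

The formula for $\gamma(K)$ requires some terminology. A \emph{reduced system} is a union $v$ of $|v|\leq2$ disjoint, nonparallel, nonseparating circles in $\Sigma$. We consider three moves on reduced systems.
\begin{enumerate}
\item[(N)] Perform a band move along an arc that joins the two sides of one circle of $v$ and whose interior misses $v$.
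\item[(P)] Given three disjoint, nonparallel, nonseparating circles, replace one of them by the other two, or two of them by the third.
\item[(E)] Erase a circle that bounds a disk in $H$.
\end{enumerate}
A \emph{reduction} of $v$ is a sequence $\sigma$ of moves from $v$ to the empty system. Its \emph{cost} is the number of N- and P-moves minus the number of erasures. It is \emph{coherent} if it has no N-move and its systems can be oriented so that P-moves preserve the class in $H_1(\Sigma;\Z)$ and erasures preserve the orientation of the remaining circle. It is \emph{plain} if it is coherent and has no two consecutive moves of the form $c_1\cup c_2\to c_0\to c_2\cup c_3$. Put $\delta(\sigma)=1$ if $\sigma$ is plain and $\delta(\sigma)=0$ otherwise.

\begin{thm}\label{thm2}
The crosscap number of $K$ is
$$\gamma(K)=\min\,\bigl(\cost(\sigma)+2-|v|+\delta(\sigma)\bigr),$$
where $v$ ranges over the systems $k_{ij}$ and $k_{ij}\cup\tau$, and $\sigma$ over the reductions of $v$. Without the term $\delta(\sigma)$ the minimum equals $\min\{\gamma(K),2g(K)\}$.
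\end{thm}

This minimum can be found by a finite recursion, in which band moves are made along the boundaries of fixed meridian disks of $H$. Since the genus two splitting of $S^3$ is unique, any tunnel can be specified by drawing the circle $\tau$ on a fixed copy of $\Sigma$.

\begin{thm}\label{thm3}
Fix a triangulation of $\Sigma$, and let $\tau$ be given as a normal curve crossing the edges $N$ times. Then $\gamma(K)$ can be computed in time polynomial in $N$.
\end{thm}

The bound is polynomial in the size $N$ of the Heegaard diagram; we do not obtain a bound polynomial in $\log N$.

Finally, we return to crosscap number two. The next result describes all such knots of tunnel number one. It is a characterization by Heegaard diagrams rather than a list of parameters.

\begin{thm}\label{thm4}
Suppose $K$ bounds no Moebius band. Then $\gamma(K)=2$ iff one of the following holds for some standard longitude $k$:
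\begin{enumerate}
\item[(a)] an N-move takes $k$ to the boundary of a Moebius band in $H$;
\item[(b)] a P-move takes $k$ to a system $c_1\cup c_2$ which bounds in $H$ either two disjoint Moebius bands, or an annulus in which $c_1$ and $c_2$ are homotopic when oriented so that $[k]=[c_1]+[c_2]$;
\item[(c)] an N-move on $\tau$ takes $k\cup\tau$ to a system $k\cup c$, and either a P-move takes $k\cup c$ to the boundary of a Moebius band in $H$, or an N-move takes it to the boundary of an annulus in $H$.
\end{enumerate}
\end{thm}

All manifolds are smooth, and incompressibility is meant in the geometric sense. Section~\ref{handlebody} finds the largest Euler characteristic of a surface in $H$ with given boundary, and decides whether a nonorientable surface attains it. Describing surfaces by their level curves in this way goes back to \cite{BW,HT}. Theorem~\ref{thm1} is proved in Section~\ref{tunnel}. The use of a splitting sphere there follows \cite{ST}; the main new step is a procedure that removes parallel sheets crossing the tunnel. Section~\ref{formula} proves Theorems~\ref{thm2} and \ref{thm3}, and Section~\ref{two} proves Theorem~\ref{thm4}.

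\section{Surfaces in a genus two handlebody}\label{handlebody}

A \emph{system} is any finite union of disjoint circles in $\Sigma$. We write systems additively, so $2c$ denotes two parallel copies of $c$. Let $x(v)$ be the least value of $-\chi(G)$ over all compact surfaces $G$ properly embedded in $H$, without closed components, such that $\partial G=v$. If there is no such surface, put $x(v)=\infty$. A surface attaining the minimum is \emph{taut}.

Closed surfaces in $S^3$ are orientable, so discarding a closed component other than a sphere never decreases $\chi$. It follows that taut surfaces are incompressible. If $\ve$ is an arc meeting $v$ only in its endpoints, $v_\ve$ denotes the result of the band move along $\ve$. Attaching the band in a collar of $\Sigma$ shows that
\begin{equation}\label{lip}
x(v)\leq x(v_\ve)+1 .
\end{equation}

Fix a union $D$ of three disjoint, nonparallel, nonseparating disks in $H$. Let $\iota(v)$ be the least number of points of $v\cap\partial D$ in the isotopy class of $v$, and draw $v$ so as to realize it. If $\iota(v)=0$, then every circle of $v$ bounds a disk in $H$.

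\begin{lem}\label{basic}
Suppose $x(v)<\infty$.
\begin{enumerate}
\item[(a)] If a circle $c$ of $v$ bounds a disk in $H$, then it bounds a disk component of every taut surface, and $x(v)=x(v-c)-1$.
\item[(b)] If $v=u+2c$ and $c$ bounds no disk in $H$, then $x(v)=x(u)$.
\item[(c)] If $\iota(v)>0$, then every taut surface $G$ for $v$ is obtained by attaching a band to a taut surface $G_\ve$ for $v_\ve$, where $\ve$ is some arc of $\partial D\setminus v$. In particular $x(v)=x(v_\ve)+1$ and $\iota(v_\ve)\leq\iota(v)-2$.
\end{enumerate}
\end{lem}

\begin{proof}
A disk in $H$ whose boundary misses an incompressible surface can be replaced by a disk with the same boundary that misses the surface. For (a), apply this to a taut surface for $v$ and a copy of $c$, and then to a taut surface for $v-c$ and $c$ itself.

For (b), we may assume that the two copies of $c$ cobound an annulus in $\Sigma$ whose interior misses $v$. Adding this annulus, pushed into $H$, to a taut surface for $u$ gives $x(v)\leq x(u)$. Gluing it to a taut surface for $v$ creates no sphere, and gives the reverse inequality.

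For (c), remove the circles of $G\cap D$ by an isotopy, and boundary compress $G$ along an outermost disk in $D$. The result has Euler characteristic $\chi(G)+1$, so it is taut by \eqref{lip}.
\end{proof}

Let $v$ be a nonempty reduced system. The surface obtained by cutting $\Sigma$ along $v$ is a twice-punctured torus or a four-punctured sphere. For an essential arc $\ve$ in this surface there are three possibilities:
\begin{enumerate}
\item[(B1)] $v_\ve$ is obtained from $v$ by an N-move or a P-move;
\item[(B2)] $v=c_1+c_2$ and $v_\ve=c_0+2c_2$, where a P-move takes $v$ to $c_0$;
\item[(B3)] $v_\ve=v+s$ for some essential separating circle $s$.
\end{enumerate}
Indeed, an arc that joins different boundary circles, or is nonseparating, gives (B1). Any other arc cuts off an annulus containing one boundary circle. It gives (B3) if that boundary circle and the one containing $\partial\ve$ are the two sides of a circle of $v$, and (B2) otherwise. An arc of $\partial D\setminus v$ is essential, and never gives (B3) because it lowers $\iota$.

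\begin{prop}\label{cost}
If $v$ is reduced, then $x(v)$ is the least cost of a reduction of $v$.
\end{prop}

\begin{proof}
N- and P-moves are band moves, so every reduction costs at least $x(v)$ by \eqref{lip} and Lemma~\ref{basic}(a). For the converse, let $x(v)<\infty$ and $v\neq\emptyset$, and induct on $\iota(v)+|v|$. If some circle of $v$ bounds a disk in $H$, erase it. Otherwise take $\ve$ as in Lemma~\ref{basic}(c). In case (B1) move to $v_\ve$. In case (B2) move to $c_0$, noting that $x(c_0)=x(v_\ve)$ by Lemma~\ref{basic}(b).
\end{proof}

A reduction of $v$ of cost $x(v)$ will be called \emph{optimal}.

\begin{lem}\label{sep}
Let $v$ be reduced, and let $s$ be a separating circle disjoint from $v$ that bounds no disk in $H$. Then $x(v+s)\geq x(v)+1$.
\end{lem}

\begin{proof}
The circle $s$ cuts $\Sigma$ into two once-punctured tori. No nonseparating circle in either of them bounds a disk in $H$, for then $s$ would bound one. Assume $x(v+s)<\infty$, induct on $\iota(v+s)$, and apply Lemma~\ref{basic}(c) to $v+s$.

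If $\ve$ misses $s$, then it performs an N-move on $v$, since an arc returning to the same side of a circle would reproduce $v+s$ with a further copy of $s$. Hence
$$x(v+s)=x(v_\ve+s)+1\geq x(v_\ve)+2\geq x(v)+1 .$$
If $\ve$ has one end on $s$, the band move produces $v$. If it has both ends on $s$, it produces $v+2d$ with $d$ nonseparating and disjoint from $s$, and $x(v+2d)=x(v)$. In both cases $x(v+s)=x(v)+1$.
\end{proof}

We next decide when all taut surfaces are orientable. Say that a surface \emph{orients} an oriented system $v$ if it has an orientation inducing the given one on its boundary $v$. An orientation of $v$ determines the orientations along any coherent reduction, so it makes sense to ask whether a reduction is plain for that orientation. Call an oriented reduced system \emph{good} if all its optimal reductions are plain for its orientation.

\begin{lem}\label{orient}
Let $v$ be an oriented reduced system with $x(v)<\infty$. Then $v$ is good iff every taut surface for $v$ orients $v$.
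\end{lem}

\begin{proof}
Suppose some optimal reduction is not plain, and consider the first place where this fails. The preceding moves correspond to adding disks and attaching bands that respect orientations. These operations preserve both tautness and the failure to orient the boundary, so we may assume that the reduction fails at its start.

If the first move is an N-move or an incoherent P-move, attach the corresponding band to any taut surface for the next system. The result is taut and does not orient $v$.

Otherwise the reduction starts with $c_1+c_2\to c_0\to c_2+c_3$, and the first move is coherent. A band move on $c_1$ takes $v$ to $c_0+2c_2$, and coherence means that the two copies of $c_2$ are oppositely oriented. The circles $c_0,c_2,c_3$ cut $\Sigma$ into two pairs of pants, one adjacent to each copy of $c_2$. In either of them a band joins $c_0$ to that copy and produces $c_2+c_3$. The two pairs of pants induce opposite orientations on their boundaries, so exactly one of these two bands respects orientations. Attach the other one, together with the band on $c_1$, to a taut surface for $c_2+c_3$. The result is taut and does not orient $v$.

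Conversely, let $v\neq\emptyset$ be good, let $G$ be taut, and induct on $\iota(v)+|v|$. If a circle $c$ of $v$ bounds a disk in $H$, then $v-c$ is good and Lemma~\ref{basic}(a) applies. Otherwise take $\ve$ and $G_\ve$ as in Lemma~\ref{basic}(c). The move associated to $\ve$ begins an optimal reduction, so it is a coherent P-move to a good system. In case (B1) we are done by induction.

In case (B2), $\partial G_\ve=c_0+2c_2$, where $c_0$ is good and the copies of $c_2$ are oppositely oriented. It suffices to show that these copies cobound an annulus component of $G_\ve$. The rest of $G_\ve$ is then taut for $c_0$, and so orients it. The annulus orients its boundary too, since a nontrivial element of a free group is not conjugate to its inverse.

If $c_0$ bounds a disk in $H$, then it bounds a disk component of $G_\ve$. The remainder has Euler characteristic zero and no disk components, so it is an annulus or a pair of Moebius bands. The latter would yield a Klein bottle in $S^3$.

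If $c_0$ bounds no disk, apply Lemma~\ref{basic}(c) to $G_\ve$ to obtain an arc $\ve'$. The resulting system $u$ satisfies $x(u)=x(c_0)-1$. Suppose $\ve'$ does not join the two copies of $c_2$. As it lowers $\iota$, inspection of the four-punctured sphere shows that $u$ is one of
$$c_0'+2c_2,\qquad c_3+c_2,\qquad c_3+3c_2,\qquad c_3+c_2+2c_0 ,$$
where $c_0\to c_0'$ is an N-move and $c_0\to c_2+c_3$ is a P-move. By Lemma~\ref{basic}(b), $v$ then has an optimal reduction starting with $v\to c_0\to c_0'$ or $v\to c_0\to c_2+c_3$, and so is not good.

Hence $\ve'$ joins the two copies of $c_2$, and $u=c_0+s$ with $s$ trivial or separating. By Lemma~\ref{sep}, $s$ bounds a disk in $H$, and so it bounds a disk component of the taut surface for $u$. This disk and the band along $\ve'$ form the required annulus.
\end{proof}

The proof gives the following recursive test. The empty system is good. If a circle $c$ of $v$ bounds a disk in $H$, then $v$ is good iff $v-c$ is good. Otherwise, $v$ is good iff every arc $\ve$ of $\partial D\setminus v$ with $x(v_\ve)=x(v)-1$ satisfies:
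\begin{enumerate}
\item[(G1)] the move associated to $\ve$ is a coherent P-move to a good system;
\item[(G2)] in case (B2), if $c_0$ bounds no disk in $H$, then every arc $\ve'$ of $\partial D\setminus v_\ve$ with $x((v_\ve)_{\ve'})=x(v_\ve)-1$ joins the two copies of $c_2$.
\end{enumerate}

\section{Spanning surfaces and the tunnel}\label{tunnel}

Fix a splitting sphere $Q$ and let $q=Q\cap\Sigma$, isotoped to meet $\tau$ minimally. Let $Y$ be the twice-punctured torus obtained by cutting $\Sigma$ along $\tau$, with boundary circles $\tau^+,\tau^-$. The next lemma is essentially \cite[Lemma 2.9]{ST}.

\begin{lem}\label{waves}
There are nonseparating arcs $\omega^{\pm}$ of $q\cap Y$ with both ends on $\tau^{\pm}$, respectively. They cut $Y$ into two annuli whose cores $\lambda,\rho$ bound disks in $W$. Moreover $[\lambda],[\rho]$ form a basis of $H_1(H;\Z)$, and $[\tau]=\pm[\lambda]\pm[\rho]$.
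\end{lem}

\begin{proof}
As $K$ is nontrivial, $q$ meets $\tau$. An outermost subdisk cut off by $\tau$ from the disk $Q\cap W$ gives an essential arc $\omega^+$ with both ends on, say, $\tau^+$. If it separated $Y$, it would cut off an annulus containing $\tau^-$. Every arc of $q\cap Y$ leaving $\tau^-$ would then end on $\tau^+$, and $q$ would have more points on $\tau^+$ than on $\tau^-$. So $\omega^+$ is nonseparating.

The same count gives an arc $\omega^-$ with both ends on $\tau^-$, also nonseparating. Cutting $Y$ along $\omega^+$ gives a pair of pants, which $\omega^-$ cuts into two annuli. Their cores bound the disks obtained by surgering $\tau$ along the outermost subdisk. These two disks cut $W$ into a ball, and $\lambda,\rho,\tau$ cobound a pair of pants, so the last statement follows from $H_1(S^3)=0$.
\end{proof}

Put $b(K)=\min\{\gamma(K),2g(K)\}$. Adding a half-twisted band to a Seifert surface shows that $\gamma(K)$ is $b(K)$ or $b(K)+1$. Let $\mathcal M$ be the family of spanning surfaces with $\beta_1=b(K)$, restricted to the nonorientable ones if there are any. A spanning surface is \emph{in position $(k,m)$} if it meets $W$ in $A_k$ and $m$ parallel copies of $\tau$, where $k$ is a standard longitude.

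We will use the following observation twice. Let $F\in\mathcal M$, and let $E$ be a union of disjoint disks properly embedded in $H$. An innermost circle of $F\cap E$ in $E$ bounds a disk in $F$, since otherwise a compression would lower $\beta_1$. Exchanging disks keeps the surface in $\mathcal M$, and can change $F\cap W$ only by deleting disk components. So we may assume that $F\cap E$ consists of arcs. If there are any, an outermost one cuts off a subdisk of $E$ that meets $\Sigma$ in an arc $\ve$. Pushing $F$ across this subdisk adds a band along $\ve$ to $F\cap W$. We say that $F$ \emph{folds} along $\ve$.

\begin{prop}\label{position}
Some $F\in\mathcal M$ is in position $(k,m)$ with $m\leq1$. If $m=1$, we may assume that $F$ folds along an arc that performs an N-move on $\tau$.
\end{prop}

\begin{proof}
The standard longitudes realize every integral slope, so any spanning surface can be put in some position $(k,m)$ by taking the tunnel thin. Choose $F\in\mathcal M$ and such a position with $m$ least, and suppose $m\geq1$.

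\medskip
\noindent{\bf Step 1:} {\it $F$ folds along an arc $\eta$ that misses $k$ and joins $\tau^+$ to $\tau^-$.}

Enclose the arcs of $q\cap Y$ parallel to $\omega^{\pm}$ in two rectangles. The complement of these rectangles in $Y$ consists of two annuli, with cores $\lambda$ and $\rho$. Every other arc of $q\cap Y$ spans one of these annuli and joins $\tau^+$ to $\tau^-$. Draw $k$ so that it crosses each rectangle once, meeting each arc in it once, and so that within each annulus it crosses the spanning arcs always in the same direction. Fold $F$ along an arc $\ve\subset q$, using the disk $E=Q\cap H$. We rule out every possibility but the one claimed.

If $\ve$ crosses the annulus between two adjacent copies of $\tau$, then these disks and the band form a disk with trivial boundary. It can be pushed into $H$, lowering $m$.

If $\ve$ joins $k$ to a copy of $\tau$, then it lies in a rectangle or is an end segment of a spanning arc. In either case the cores $\lambda,\rho$ can be chosen to miss $\ve$ and to meet $k$ once each. The band sum $k'$ of $k$ and $\tau$ is therefore a standard longitude. The annulus $A_k$, the band and the copy of $\tau$ form an annulus, which we replace by $A_{k'}$. This lowers $m$.

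If $\ve$ has both ends on $k$, then it joins consecutive crossings on a spanning arc. The band move takes $k=k_{ij}$ to $k'=k_{i\pm2,j}$ or $k_{i,j\pm2}$. Replacing $A_k$ and the band by $A_{k'}$ gives a spanning surface with smaller $\beta_1$, which is impossible.

Hence $\ve$ is a whole spanning arc $\eta$ missing $k$. This proves the proposition if $m=1$, so from now on we assume $m\geq2$ and seek a contradiction.

\medskip
\noindent{\bf Step 2:} {\it Split surfaces.}

Let $T_1\subset\Sigma\setminus k$ be a regular neighborhood of $\eta$ and of the annulus containing the $m$ copies of $\tau$. It is a once-punctured torus; let $T_0$ be the complementary one. The circle $\partial T_1$ bounds a disk $\Delta$ which cuts $W$ into solid tori $W_0\supset A_k$ and $W_1\supset\tau$. It bounds no disk in $H$, for otherwise $W_0$, whose core is $K$, would be unknotted. Folding along $\eta$ turns the two outer copies of $\tau$ into a copy of $\Delta$.

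Call a surface in $\mathcal M$ \emph{split} if it meets $W$ in the disjoint union of $j\geq0$ copies of $\Delta$ and surfaces $F_0\subset W_0$, $F_1\subset W_1$, where:
\begin{itemize}
\item $F_0$ is obtained from $A_k$ by adding zero or more bands that perform N-moves in $T_0$;
\item $F_1$ consists of $p\geq0$ copies of $\tau$, or is obtained from one copy of $\tau$ by adding bands that perform N-moves in $T_1$, in which case we put $p=1$.
\end{itemize}
Its \emph{weight} is $2j+p$. Push the bands back into $H$, and then undo a fold along $\eta$ in each copy of $\Delta$. This puts the surface in position $(k,2j+p)$. Hence every split surface has weight at least $m$.

By Step 1 there are split surfaces of weight $m$ with $j\geq1$. Among them choose $F$ with $|F\cap\partial D|$ least. Then $F\cap\Sigma$ meets $\partial D$ minimally, and does meet it because $\partial\Delta$ bounds no disk in $H$. Fold $F$ along an arc $\ve\subset\partial D$. We obtain a contradiction in each of the following cases.

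\medskip
\noindent{\bf Case (A):} {\it Neither end of $\ve$ lies on a copy of $\Delta$.}

Suppose both ends lie on one circle. Then $\ve$ joins its two sides, since otherwise the new system would contain a copy of the old one while having smaller $\iota$. So the fold performs an N-move, and gives a split surface with the same $j,p$ and fewer points on $\partial D$.

Suppose $\ve$ joins two copies of $\tau$. If it lies in the annulus between them, the weight can be lowered as in Step 1. If not, the fold turns them into a copy of $\Delta$, which preserves the weight and lowers $|F\cap\partial D|$.

\medskip
\noindent{\bf Case (B):} {\it $\ve$ joins a copy of $\Delta$ to a different circle.}

If that circle bounds another copy of $\Delta$, we obtain a disk with trivial boundary and push it into $H$. Otherwise it is a circle $e$ of some $F_i$. The band sum of $e$ and $\partial\Delta$ is isotopic to $e$ in $T_i$, so the union of $F_i$, the band and the copy of $\Delta$ can be replaced by $F_i$ alone. This does not change the homeomorphism type of $F$. Either way the weight drops.

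\medskip
\noindent{\bf Case (C):} {\it Both ends of $\ve$ lie on one copy of $\Delta$.}

Then $\ve$ is an essential arc in some $T_i$, and the disk and the band form an annulus $R\subset W_i$. Its boundary circles $e_1,e_2$ are parallel in $T_i$, and the circles of $F_i\cap\Sigma$, if any, lie between them.

If $F_i$ is empty, replace $R$ by the annulus in $T_i$ between $e_1$ and $e_2$, pushed into $H$. The surface stays in $\mathcal M$ and the weight drops by two.

If $F_i$ consists of $p\geq1$ copies of $\tau$, replace $R$ by two more copies of $\tau$. This surgers $F$ along the core of $R$. Since $\beta_1$ cannot decrease, the result is a surface homeomorphic to $F$ together with a sphere. The sphere contains one of the new disks, so after discarding it the weight is at most $2(j-1)+p+1<m$.

In the remaining case $F_i$ is connected and meets $\Sigma$ in one circle $e$. Let $P$ be the closure of $F\setminus(R\cup F_i)$. Form a surface $F'$ from $P$ by attaching a copy of $F_i$ along $e_1$, and joining $e$ to $e_2$ by the annulus between them, pushed into $H$. Then $\chi(F')=\chi(F)$. The circle $e$ bounds no disk in $P$, since such a disk and $F_i$ would form a component of $F$ missing $R$. So no component of $F'$ is a sphere. The component $F''$ containing $K$ therefore has $\beta_1=b(K)$, and it meets $W$ like a split surface of weight less than $m$.

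It remains to check that $F''\in\mathcal M$. Suppose instead that $F$ is nonorientable and $F''$ is orientable. Then all of $F'$ is orientable, so neither $F_0$ nor $F_1$ has any bands; thus $i=0$ and $F_0=A_k$. Moreover $k$ has slope zero and $b(K)=2g$, where $g=g(K)\geq1$.

The orientable surface $P$ is properly embedded in the exterior of $K$, has three boundary circles of slope zero and no closed components, and has $\chi(P)=1-2g$. Cap it off in the manifold $K(0)$ obtained by zero surgery, to get a closed surface of Euler characteristic $4-2g$. Some component meets the core of the surgery an odd number of times, and so is nonseparating. By D. Gabai's theorem \cite[Corollary 8.3]{Ga}, every nonseparating closed orientable surface in $K(0)$ has genus at least $g$. Hence another component is a sphere. This sphere separates, so it contains exactly two of the three caps.

Thus $P$ is the disjoint union of an annulus and an orientable surface with one boundary circle. The connected surface $F=P\cup R\cup A_k$ is obtained from the latter by attaching a chain of annuli, so it is orientable. This contradiction completes Case (C).
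\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $\gamma(K)=b(K)$, this is Proposition~\ref{position}. Otherwise the proposition gives a Seifert surface with $\beta_1=\gamma(K)-1$ in some position $(k_{ij},m)$, $m\leq1$. Attach to its part in $H$ the band that changes $k_{ij}$ into $k_{i+2,j}$, and replace $A_{k_{ij}}$ by $A_{k_{i+2,j}}$.
\end{proof}

\section{Computing the crosscap number}\label{formula}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $v$ be $k$ or $k\cup\tau$, with $k$ a standard longitude, and let $G\subset H$ be a surface with boundary $v$ and no closed components. Since $[\tau]\neq0$ in $H_1(H;\Z_2)$, $G$ is connected. Adding $A_k$, and also $\tau$ if $|v|=2$, gives a spanning surface with
$$\beta_1=-\chi(G)+2-|v|,$$
which is orientable iff $G$ is. By Proposition~\ref{position},
\begin{equation}\label{bK}
b(K)=\min_v\,\bigl(x(v)+2-|v|\bigr),
\end{equation}
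and $\gamma(K)=b(K)$ iff some $v$ attaining this minimum bounds a nonorientable taut surface. With Proposition~\ref{cost}, equation \eqref{bK} gives the second assertion of the theorem.

Since $[\tau]$ has infinite order in $H_1(H;\Z)$, the system $v$ has, up to reversal, at most one orientation that is null-homologous in $H$. Give $v$ this orientation if it exists, and any orientation otherwise. An orientation induced by a surface in $H$ is null-homologous, and so is one for which some reduction is coherent. Hence a taut surface is orientable iff it orients $v$, and a reduction is plain iff it is plain for the chosen orientation.

By Lemma~\ref{orient}, $\gamma(K)=b(K)$ iff some $v$ attaining the minimum in \eqref{bK} has an optimal reduction with $\delta=0$. Otherwise $\gamma(K)=b(K)+1$. In both cases the formula follows.
\end{proof}

To obtain an algorithm we must bound the twisting of the standard longitude. The proof counts families of parallel arcs, in the manner of \cite{GL}. Let $n$ be the number of points in which $\tau\cup\lambda\cup\rho\cup k_{00}$ meets $\partial D$.

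\begin{lem}\label{twist}
There is a universal constant $C$ such that $|i|,|j|\leq Cn^2$ whenever $v=k_{ij}$ or $v=k_{ij}\cup\tau$ attains the minimum in \eqref{bK}.
\end{lem}

\begin{proof}
One of $k_{00},k_{10},k_{01},k_{11}$ is zero in $H_1(H;\Z_2)$, and Lemma~\ref{basic} gives $x(u)\leq\iota(u)/2$ whenever $x(u)$ is finite. Hence $x(v)=O(n)$.

Start with two of the disks of $D$. If an arc of $\lambda\cup\rho$ in their complement returns to the same side of the same disk, surger that disk along the arc, keeping a pair of disks that cuts $H$ into a ball. This lowers the number of intersections with $\lambda\cup\rho$, adds none with $\tau$, and adds at most one with $k_{00}$. We end with a pair $D^*$ that meets the four circles in at most $2n$ points, and for which $\lambda,\rho$ spell cyclically reduced words, of lengths $\ell,\ell'\leq n$.

Draw $k_{ij}$ so that it agrees with $k_{00}$ except for two spirals, lying in thin annuli around $\lambda$ and $\rho$. The spirals spell $\lambda^{\pm i}$ and $\rho^{\pm j}$, and only $O(n)$ points of $v\cap\partial D^*$ lie outside them. Let $G$ be taut for $v$, with $G\cap D^*$ consisting of arcs, which we call \emph{chords}. Cut $G$ along the chords. If a piece $S$ has $a(S)$ sides on chords, then it also has $a(S)$ sides on $v$, and
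$$x(v)=\sum_S\Bigl(\frac{a(S)}2-\chi(S)\Bigr).$$
Here $a(S)\geq1$, since no circle of $v$ bounds a disk in $H$.

A disk with $a=1$ contributes $-1/2$. Its side on $v$ returns to the same side of a disk of $D^*$, so it is not contained in a spiral, and there are $O(n)$ such pieces. A rectangle, that is, a disk with $a=2$, contributes $0$. Every other piece contributes at least $a(S)/6$. Therefore only $O(n)$ arcs of $v\setminus\partial D^*$ lie on pieces other than rectangles.

Suppose $|i|>Cn^2$ with $C$ large. Then the spiral around $\lambda$ has a segment, with more than any prescribed multiple of $n$ letters, along which all pieces are rectangles. The opposite ends of its chords are consecutive points on another segment of $v$, which spells the same word. After shortening both segments, we may assume that they have at least $\ell+\ell'$ letters and that the second also lies in a single spiral.

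A word of length at least $\ell+\ell'$ with periods $\ell$ and $\ell'$ has period $\gcd(\ell,\ell')$ \cite{FW}. So if the second segment lay in the spiral around $\rho$, then $\lambda$ and $\rho$ would be conjugate to powers of one element. If it ran backwards along the spiral around $\lambda$, then $\lambda$ would be conjugate to its inverse. Both contradict Lemma~\ref{waves}. Hence it runs forwards along the spiral around $\lambda$.

By the same lemma $\lambda$ is not a proper power, so the two ends of each of these chords occupy the same position in the cyclic word $\lambda$. That is, they lie on the same arc $J$ of $\partial D^*$ crossing the annulus around $\lambda$. An outermost chord with both ends on $J$ joins adjacent turns of the spiral. Boundary compressing $G$ there changes $k_{ij}$ into $k_{i\pm2,j}$ and increases $\chi$, contradicting the minimality of $v$. The argument for $j$ is the same.
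\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The curves $q$ and $\partial D$ are fixed once and for all. Remove the bigons between $q$ and $\tau$, find an arc $\omega^+$, and surger $\tau$ along it to obtain $\lambda,\rho$. Then obtain $k_{00}$ by joining $\lambda$ to $\rho$ in each of the two pairs of pants. This takes polynomial time, and $n$ is polynomial in $N$. By Lemma~\ref{twist} only $O(n^4)$ systems $v$ need be considered in \eqref{bK}, and they satisfy $\iota(v)\leq M$ with $M=O(n^3)$.

Dehn twists along the circles of $\partial D$ extend over $H$, so they preserve $x$ and goodness. Modulo these twists, a system all of whose circles meet $\partial D$ essentially is determined by its three intersection numbers with $\partial D$ and its three twisting numbers modulo those intersection numbers; these are its Dehn--Thurston coordinates \cite[\S1.2]{PH}. Hence there are at most $(M+1)^6$ such classes with $\iota\leq M$.

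We tabulate $x$ on these classes in order of increasing $\iota$. Circles bounding disks in $H$ are recognized by reducing their words in $\pi_1(H)$, and are removed by Lemma~\ref{basic}(a). For the other systems, \eqref{lip} and Lemma~\ref{basic}(c) give
$$x(u)=1+\min_{\ve}\,x(u_\ve),$$
where $\ve$ ranges over the at most $M$ arcs of $\partial D\setminus u$. The coordinates of each $u_\ve$ are found in polynomial time by performing the band move and removing bigons. This computes $b(K)$ and the systems attaining the minimum in \eqref{bK}.

The test (G1), (G2) refers only to this table and to the goodness of smaller systems, so goodness can be tabulated in polynomial time as well. Orient the minimizing systems as in the proof of Theorem~\ref{thm2}. Then $\gamma(K)=b(K)+1$ if all of them are good, and $\gamma(K)=b(K)$ otherwise.
\end{proof}

\section{Crosscap number two knots}\label{two}

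\begin{proof}[Proof of Theorem~\ref{thm4}]
In each of (a)--(c), attach the indicated bands to the surface in $H$, and add $A_k$, together with $\tau$ in case (c). The result is a nonorientable spanning surface with $\chi=-1$, so $\gamma(K)=2$.

Conversely, let $\gamma(K)=2$. Then $b(K)=2$, and Proposition~\ref{position} gives a once-punctured Klein bottle $F$ in position $(k,m)$ with $m\leq1$. The surface $F\cap H$ is taut by \eqref{bK}. If $m=0$, let $G=F\cap H$ and $v=k$. If $m=1$, first fold $F$ as in the proposition, and let $G$ be the part remaining in $H$. It is taut by \eqref{lip}, and its boundary is $v=k\cup c$, where $c$ bounds a Moebius band in $W$. In both cases $G$ is connected and $\chi(G)=-1$.

An incompressible surface in a handlebody that is not a union of disks is boundary compressible. So $G$ boundary compresses, along an arc essential in $G$, to a taut surface $G_\ve$ with boundary $v_\ve$. This surface has Euler characteristic zero and no disk components, so it consists of annuli and Moebius bands. By Lemmas~\ref{basic}(a) and \ref{sep}, $v_\ve$ is not of the form $v+s$ with $s$ trivial or separating. Thus $\ve$ is of type (B1) or (B2).

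\medskip
\noindent{\bf Case (A):} {\it $m=0$.}

If $\ve$ performs an N-move, then $G_\ve$ is a Moebius band and (a) holds. Otherwise it performs a P-move, and $G_\ve$ is a pair of Moebius bands or an annulus. As $G$ is nonorientable, such an annulus does not orient $c_1+c_2$, so $c_1$ and $c_2$ are homotopic in it. Hence (b) holds.

\medskip
\noindent{\bf Case (B):} {\it $m=1$.}

If $\ve$ performs a P-move, then $G_\ve$ is a Moebius band. If it performs an N-move, then $G_\ve$ is connected with two boundary circles, so it is an annulus. In both situations (c) holds.

In case (B2), $v_\ve=c_0+2e$, where $e$ is $k$ or $c$. Since there are three boundary circles, some component of $G_\ve$ is a Moebius band. Its boundary is not $k$, because $K$ bounds no Moebius band, and it is not $c$, because $S^3$ contains no Klein bottle. So its boundary is $c_0$, which is obtained from $k\cup c$ by a P-move, and again (c) holds.
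\end{proof}

\end{document}
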